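\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{crly}[thm]{Corollary}
\newtheorem{schl}[thm]{Scholium}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\RUC}{RUC}
\DeclareMathOperator{\Int}{int}

\title{Compactifications of Group Actions on Normal Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
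We solve de Vries's compactification problem for normal spaces: every continuous action of a topological group $G$ on a normal space extends to a compactification if and only if $G$ is locally precompact. We first find a replacement for the tube lemma which holds for dense subgroups of locally compact groups. From it we derive equivariant forms of the theorems of Urysohn and Tietze, and hence a positive answer to Smirnov's question about actions of the rationals for all normal spaces, metrizable ones included. We then construct, for every group which is not locally precompact, an action on a paracompact space which cannot be compactified.
\end{abstract}

\section*{Introduction}

When a discrete group acts on a Tychonoff space $X$, the action extends to the Stone--\v{C}ech compactification of $X$. Once the group $G$ carries a topology, that extension is rarely jointly continuous, and one is led to the question of de Vries \cite{Vr75}: `Does every Tychonoff $G$-space embed equivariantly in a compact $G$-space?' For which groups is the answer yes?

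Two ends of this problem are well understood. De Vries proved in \cite{Vr78} that the answer is positive when $G$ is locally compact. Megrelishvili \cite{Me88} found the first counterexample, in which both the group and the space are Polish, and Pestov \cite{Pe17} later found an action whose only equivariant maps to compact $G$-spaces are constant. Megrelishvili and Scarr showed in \cite{MS98} that counterexamples exist for every $\aleph_0$-bounded group which is not \textit{locally precompact}, that is, not a dense subgroup of a locally compact group.

Between these lie the locally precompact groups which are not locally compact. The most familiar are the rationals $\Qbb$ with their usual topology and the integers with the $p$-adic topology. Smirnov asked whether every Tychonoff $\Qbb$-space can be compactified; see the survey \cite{Me07}. His question and its extension to all locally precompact groups are listed as open in the recent monograph \cite[Questions 3.1 and 3.134]{Me26}. We know of no earlier answer for $\Qbb$ even when the space is assumed to be separable and metrizable.

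In this paper we settle the problem for normal spaces, with no restriction on the group. Our main result, Theorem \ref{thm:main}, is that
\begin{quote}
\textit{every normal $G$-space embeds equivariantly in a compact $G$-space if and only if $G$ is locally precompact.}
\end{quote}
The same holds with `normal' replaced by `paracompact' or by the weaker condition `$\kappa$-normal', and, for second countable groups, by `separable and metrizable'. In particular, the answer to Smirnov's question is positive for all of these spaces. The questions were posed for arbitrary Tychonoff spaces, and our positive result does not cover those which are not $\kappa$-normal.

The obstacle is easy to describe. If $G$ is locally compact and a continuous function is small on $Kx$ for some compact $K \subseteq G$, then by the tube lemma it is small on $KU$ for some neighbourhood $U$ of $x$. For $G = \Qbb$, continuity only controls the translates of $U$ by elements lying near finitely many chosen rationals, and we have no say in how near. Our remedy is to choose these rationals in several rounds, and to let the outcome of the first round determine the number of rounds.

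\subsection*{Overview}

In Section \ref{sec:bg} we recall how compactifiability is detected by functions. Section \ref{sec:tube} contains the key step: a statement about limits of subsets of a locally compact group (Proposition \ref{prop:interior}), from which we obtain a weak tube lemma (Proposition \ref{prop:tube}). In Section \ref{sec:normal} we use this to prove an equivariant Urysohn lemma, and deduce the positive half of the main theorem together with a description of the maximal equivariant compactification. In Section \ref{sec:negative} we construct the counterexamples and assemble the characterization. The Conclusion records what is and is not covered.

Throughout, topological groups and spaces are Hausdorff, and a \textbf{$G$-space} is a Tychonoff space with a jointly continuous left action of $G$. We write $1$ for the identity element of a group. Our reference for general topology is Engelking \cite{Eng}.

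\section{Background}
\label{sec:bg}

\begin{dfn}
A $G$-space $X$ is \textbf{compactifiable} if it admits an equivariant topological embedding into a compact $G$-space. A bounded continuous function $f: X \to \Rbb$ is \textbf{right uniformly continuous} if for every $\varepsilon > 0$ there is a neighbourhood $W$ of $1$ in $G$ such that $|f(wx) - f(x)| \leq \varepsilon$ for all $w \in W$ and $x \in X$. We write $\RUC(X)$ for the set of such functions.
\end{dfn}

The following is standard; see \cite{Vr77} or \cite[Section 3]{MSh}.

\begin{fact}
\label{fact:ruc}
The set $\RUC(X)$ is a $G$-invariant closed subalgebra of the bounded continuous functions on $X$. Its spectrum $\beta_G X$ is a compact $G$-space. The $G$-space $X$ is compactifiable if and only if $\RUC(X)$ separates points from closed sets, and in that case $X \to \beta_G X$ is an embedding.
\end{fact}

\begin{dfn}
A subset $V$ of a topological group $G$ is \textbf{totally bounded} if for every neighbourhood $W$ of $1$ there is a finite set $F$ with $V \subseteq FW$. The group is \textbf{locally precompact} if some neighbourhood of $1$ is totally bounded.
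\end{dfn}

\begin{fact}[Weil \cite{Weil}]
\label{fact:weil}
A topological group is locally precompact if and only if it is a dense topological subgroup of a locally compact group.
\end{fact}

We shall need only a weak form of normality, studied by Shchepin in \cite{Shch}. Recall that a set is \textbf{regular closed} if it is the closure of an open set.

\begin{dfn}
A Tychonoff space is \textbf{$\kappa$-normal} if for any two disjoint regular closed sets there is a continuous function to $[0,1]$ equal to $0$ on one and to $1$ on the other.
\end{dfn}

Normal spaces are $\kappa$-normal by Urysohn's lemma. So is any space in which the regular closed sets are zero sets, such as an arbitrary power of $\Rbb$.

\section{Dense subgroups of locally compact groups}
\label{sec:tube}

We begin by seeing what goes wrong with the tube lemma.

\begin{xmpl}
\label{xmpl:bump}
Let $\Qbb$ act by translation on the first factor of $\Qbb \times (\Nbb \cup \{\infty\})$, where the second factor is a convergent sequence. Fix an irrational $r$ and let
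\[ \varphi(q,n) := \max\{0,\, 1 - n|q-r|\}, \qquad \varphi(q,\infty) := 0. \]
This function is continuous and vanishes on the whole orbit of $x = (0,\infty)$. However, if $V \subseteq \Qbb$ is an interval surrounding both $0$ and $r$, then $\varphi$ has supremum $1$ on $VU$ for every neighbourhood $U$ of $x$.
\end{xmpl}

\subsection{Limits of subsets}

In this subsection, $L$ is a locally compact group and $I$ is a set equipped with an ultrafilter. We say that a statement holds \textbf{for most $i$} if the set of $i \in I$ for which it holds belongs to the ultrafilter. We use the ultrafilter form of Kuratowski's limit of sets.

\begin{dfn}
Let $(S_i)_{i \in I}$ be a family of subsets of a fixed compact subset of $L$. Its \textbf{limit} is the set
\[ \lim S_i := \{ r \in L \mid \text{each neighbourhood of } r \text{ meets } S_i \text{ for most } i \}. \]
\end{dfn}

Limits are compact, they preserve inclusions which hold for most $i$, and the limit of a constant family is its closure.

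\begin{lemma}
\label{lem:limits}
Let $(S_i)$ and $(T_i)$ be such families.
\begin{enumerate}
\item If an open set $O$ contains $\lim S_i$, then $S_i \subseteq O$ for most $i$. In particular, a limit of non-empty sets is non-empty.
\item If $S_i$ has at most $m$ elements for most $i$, then so does $\lim S_i$.
\item $\lim (S_i T_i) = (\lim S_i)(\lim T_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $K$ be a compact set containing every $S_i$. Each point of $K \setminus O$ has a neighbourhood which misses $S_i$ for most $i$, and finitely many of these cover $K \setminus O$.

2. Any $m+1$ distinct points have pairwise disjoint neighbourhoods, which cannot all meet a set with at most $m$ elements.

3. Write $S$ and $T$ for the two limits. The inclusion $ST \subseteq \lim(S_iT_i)$ follows from continuity of multiplication. Conversely, if $r \notin ST$, take a closed neighbourhood $N$ of $r$ missing the compact set $ST$. By compactness there are open sets $O \supseteq S$ and $O' \supseteq T$ with $OO' \cap N = \emptyset$. By the first part, $N$ misses $S_iT_i$ for most $i$.
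\end{proof}

\begin{dfn}
Let $K \subseteq L$ be a compact neighbourhood of $1$. A \textbf{sampling} of $K$ consists of open neighbourhoods $K \supseteq W_0 \supseteq W_1 \supseteq \cdots$ of $1$ and non-empty finite sets $D_0, D_1, \dotsc \subseteq K$ such that
\begin{equation}
\label{eq:sampling}
K \subseteq W_j D_{j+1} \quad \text{for every } j \geq 0.
\end{equation}
Its \textbf{footprint} is the open set
\[ E := \bigcup_{0 \leq j \leq |D_1|} W_j D_j. \]
\end{dfn}

Note the shift of index in \eqref{eq:sampling}: the set $W_jD_j$ which enters the footprint may be arbitrarily small. The stopping rule, in which an initial term bounds the number of terms, is modelled on the definition of the Schreier family \cite{Schreier}. Its purpose is the following result.

\begin{prop}
\label{prop:interior}
For each $i \in I$, let $E_i$ be the footprint of a sampling $(W^i_j, D^i_j)_{j \geq 0}$ of $K$. Then $E := \lim E_i$ has non-empty interior.
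\end{prop}
\begin{proof}
All of the sets involved lie in the compact set $K^2$. Let $P_j := \lim W^i_j$ and $\Delta_j := \lim D^i_j$, the limits being taken over $i$. By \eqref{eq:sampling} and Lemma \ref{lem:limits},
\begin{equation}
\label{eq:limitcover}
K \subseteq P_j \Delta_{j+1} \quad \text{for every } j \geq 0.
\end{equation}

First suppose that there is an $m$ such that $|D^i_1| \leq m$ for most $i$. Then $\Delta_1$ is finite, so \eqref{eq:limitcover} covers $K$ by finitely many translates of the closed set $P_0$. Hence $P_0$ has non-empty interior. Since $\Delta_0$ is non-empty and $P_0\Delta_0 \subseteq E$, so does $E$.

Otherwise, for each $j$ we have $j \leq |D^i_1|$ for most $i$, and so
\begin{equation}
\label{eq:alllevels}
P_j \Delta_j \subseteq E \quad \text{for every } j \geq 0.
\end{equation}
The $P_j$ form a decreasing sequence of compact sets; let $P_\infty$ be their intersection. Given an open neighbourhood $O$ of $1$, the set $OP_\infty$ is open and contains $P_\infty$, so it contains some $P_j$. Combining \eqref{eq:limitcover} and \eqref{eq:alllevels},
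\[ K \subseteq P_j\Delta_{j+1} \subseteq OP_\infty\Delta_{j+1} \subseteq OP_{j+1}\Delta_{j+1} \subseteq OE. \]
As $O$ was arbitrary and $E$ is closed, we conclude that $K \subseteq E$.
\end{proof}

\subsection{A weak tube lemma}

Let $G$ be a dense subgroup of a locally compact group $L$. For $S \subseteq L$ we write $S_G := S \cap G$. Example \ref{xmpl:bump} shows that we cannot keep a function small on all the translates of a neighbourhood. What we can ensure is that every limit of such translates is a short step away from a point at which the function is small.

\begin{prop}
\label{prop:tube}
Let $V$ be a symmetric open neighbourhood of $1$ in $L$ with compact closure. Let $X$ be a $G$-space, $C \subseteq X$ any subset, and $\varphi: X \to [0,1]$ a continuous function vanishing on $V_G C$. Then there is an open set $U \supseteq C$ with the following property: for every $z \in \cl{V_G V_G U}$ there exists $h \in (V^5)_G$ with $\varphi(hz) \leq 1/2$.
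\end{prop}
\begin{proof}
Let $K := \cl{V}$ and fix $y \in C$. We construct a sampling $(W_j,D_j)$ of $K$ with $D_j \subseteq V_G$, together with open neighbourhoods $U_j$ of $y$, starting from $D_0 := \{1\}$.

Suppose $D_j$ has been chosen. It is finite and $\varphi$ vanishes on $D_j y$. By joint continuity, there are therefore an open neighbourhood $W_j \subseteq V$ of $1$ in $L$, contained in $W_{j-1}$ if $j > 0$, and an open neighbourhood $U_j$ of $y$ such that $\varphi < 1/2$ on $(W_j)_G D_j U_j$. Since $V_G$ is dense in $K$, the open sets $W_j d$ with $d \in V_G$ cover $K$. We may thus choose a finite set $D_{j+1} \subseteq V_G$ satisfying \eqref{eq:sampling}.

Let $E(y) \subseteq V^2$ be the footprint of this sampling, and let $U(y)$ be the intersection of the $U_j$ for $j \leq |D_1|$. Since $(W_jD_j)_G = (W_j)_G D_j$, we have
\begin{equation}
\label{eq:small}
\varphi(gy') < 1/2 \quad \text{for all } g \in E(y)_G \text{ and } y' \in U(y).
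\end{equation}
We claim that $U := \bigcup_{y \in C} U(y)$ has the required property.

Given $z \in \cl{V_GV_GU}$, express it as the limit, along an ultrafilter on some index set, of points $z_i = k_i y'_i$ with $k_i \in V_GV_G$, $y'_i \in U(y_i)$ and $y_i \in C$. By compactness, the $k_i$ converge to some $k \in K^2$. By Proposition \ref{prop:interior}, the set $E := \lim E(y_i) \subseteq K^2$ has non-empty interior. Since $G$ is dense, there is an $h \in G$ with $hk \in E$, and then $h \in K^4 \subseteq V^5$.

Suppose that $\varphi(hz) > 1/2$. Then there are an open neighbourhood $O$ of $h$ in $L$ and a neighbourhood $N$ of $z$ such that $\varphi > 1/2$ on $O_G N$. Choose open neighbourhoods $O'$ of $hk$ and $O''$ of $k$ with $O'(O'')^{-1} \subseteq O$. For most $i$ we simultaneously have
\[ z_i \in N, \qquad k_i \in O'', \qquad O' \cap E(y_i) \neq \emptyset. \]
Fix such an $i$. The last of these sets is open in $L$, so it contains some $g \in G$. Now $gy'_i = (gk_i^{-1})z_i$ lies in $O_G N$, whence $\varphi(gy'_i) > 1/2$. This contradicts \eqref{eq:small}.
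\end{proof}

\section{Actions of locally precompact groups}
\label{sec:normal}

Throughout this section, $G$ is locally precompact, $L$ is a locally compact group containing it densely (Fact \ref{fact:weil}), and $X$ is a $G$-space.

\subsection{Separating closed sets}

\begin{dfn}
Subsets $A,B \subseteq X$ are \textbf{apart} if $\cl{WA} \cap \cl{WB} = \emptyset$ for some neighbourhood $W$ of $1$ in $G$.
\end{dfn}

\begin{rmk}
Megrelishvili's theory of equivariant normality \cite{Me83} is based on the weaker condition $WA \cap WB = \emptyset$, and that notion is used in \cite{MS98} to characterize locally compact groups. Here it is essential that we take closures.
\end{rmk}

\begin{lemma}
\label{lem:interpolate}
Let $A$ and $B$ be closed sets which are apart. Suppose either that $X$ is normal, or that $X$ is $\kappa$-normal and $A,B$ are regular closed. Then there are regular closed sets $A',B'$ with $A' \cup B' = X$ such that $A$ is apart from $B'$ and $A'$ is apart from $B$.
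\end{lemma}
\begin{proof}
Take $W$ with $\cl{WA} \cap \cl{WB} = \emptyset$. If $A$ is regular closed then so is $\cl{WA}$, being the closure of the open set $W \Int(A)$, and likewise for $B$. Under either hypothesis, we therefore have a continuous $\varphi: X \to [0,1]$ equal to $0$ on $\cl{WA}$ and to $1$ on $\cl{WB}$.

Choose a symmetric open neighbourhood $V$ of $1$ in $L$, with compact closure, such that $(V^6)_G \subseteq W$. Let $C := \cl{V_GA}$. Then $V_GC \subseteq \cl{WA}$, so Proposition \ref{prop:tube} provides an open set $U \supseteq C$. Define
\[ A' := \cl{V_GU}, \qquad B' := \cl{X \setminus A'}. \]
These are regular closed sets covering $X$.

The open set $V_GU$ misses $B'$. Since $V_G$ is symmetric, $V_GB'$ misses $U$, and hence so does its closure. As $\cl{V_GA} \subseteq U$, the sets $A$ and $B'$ are apart.

Now suppose that $z$ lies in both $\cl{V_GA'}$ and $\cl{V_GB}$. The former set equals $\cl{V_GV_GU}$, so there is an $h \in (V^5)_G$ with $\varphi(hz) \leq 1/2$. But $hz \in \cl{hV_GB} \subseteq \cl{WB}$, where $\varphi$ equals $1$. Thus there is no such $z$, and $A'$ is apart from $B$.
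\end{proof}

With this interpolation property available, Urysohn's argument applies much as it does in \cite{Me83}. We include the details.

\begin{thm}[Equivariant Urysohn lemma]
\label{thm:urysohn}
Under the hypotheses of Lemma \ref{lem:interpolate}, there is a right uniformly continuous function $f: X \to [0,1]$ equal to $0$ on $A$ and to $1$ on $B$.
\end{thm}
\begin{proof}
In this proof, $r,s,t$ denote dyadic rationals. Let $A_0 := A$ and $B_1 := B$. Suppose that $r<s$ are consecutive multiples of $2^{-n}$ in $[0,1]$ and that $A_r$ and $B_s$ have been defined and are apart. Letting $t$ be their midpoint, we apply Lemma \ref{lem:interpolate} to obtain regular closed sets $A_t,B_t$ covering $X$, with $A_r$ apart from $B_t$ and $A_t$ apart from $B_s$. In particular, $A_r \subseteq A_t$ and $B_s \subseteq B_t$. By induction we obtain an increasing family $(A_r)_{0 \leq r < 1}$ and a decreasing family $(B_s)_{0 < s \leq 1}$ such that $A_r$ is apart from $B_s$ whenever $r<s$.

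Let $f(x) := \inf(\{r \mid x \in A_r\} \cup \{1\})$. Then $f$ equals $0$ on $A$ and $1$ on $B$. For $0<r<1$, if $f(x)<r$ then $x \in A_r$, while if $f(x)>r$ then $x \in B_r$. The function is continuous, since for real numbers $0 < a \leq 1$ and $0 \leq b < 1$ we have
\[ \{f<a\} = \bigcup_{0<s<a} (X \setminus B_s), \qquad \{f>b\} = \bigcup_{b<r<1} (X \setminus A_r). \]

Given $n$, choose a symmetric neighbourhood $W$ of $1$ such that $WA_r \cap B_s = \emptyset$ for each of the finitely many pairs $r<s$ of consecutive multiples of $2^{-n}$. If we had $f(wx) - f(x) > 2^{1-n}$ for some $w \in W$ and $x \in X$, there would be such a pair with $f(x)<r<s<f(wx)$. Then $x \in A_r$ and $wx \in B_s$, which is impossible. By symmetry of $W$, we conclude that $|f(wx)-f(x)| \leq 2^{1-n}$ for all $w \in W$ and $x \in X$.
\end{proof}

\subsection{Compactifications}

\begin{thm}
\label{thm:positive}
If $G$ is locally precompact, every $\kappa$-normal $G$-space is compactifiable.
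\end{thm}
\begin{proof}
Let $F \subseteq X$ be closed and $x \notin F$. Choose an open neighbourhood $N_0$ of $x$ whose closure misses $F$, and let $B$ be the closure of $X \setminus \cl{N_0}$. Then $B$ is regular closed, contains $F$ and misses $N_0$. By joint continuity and regularity, there are open neighbourhoods $N_1,N_2,N_3$ of $x$ and a symmetric neighbourhood $W$ of $1$ with
\[ WN_1 \subseteq N_0, \qquad \cl{N_2} \subseteq N_1, \qquad WN_3 \subseteq N_2. \]
Let $A := \cl{N_3}$. Then $\cl{WA} \subseteq N_1$, whereas $\cl{WB}$ misses $N_1$, so $A$ and $B$ are apart. Theorem \ref{thm:urysohn} gives a member of $\RUC(X)$ separating $x$ from $F$, and Fact \ref{fact:ruc} applies.
\end{proof}

For a normal space, closed sets have disjoint closures in the Stone--\v{C}ech compactification exactly when they are disjoint, and bounded continuous functions extend from closed subsets. Both statements have equivariant counterparts.

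\begin{crly}
\label{crly:normal}
Let $X$ be a normal $G$-space.
\begin{enumerate}
\item Two closed subsets of $X$ have disjoint closures in $\beta_GX$ if and only if they are apart.
\item If $A \subseteq X$ is closed and invariant, every member of $\RUC(A)$ extends to a member of $\RUC(X)$.
\end{enumerate}
\end{crly}
\begin{proof}
1. The closures are disjoint if and only if some $f \in \RUC(X)$ equals $0$ on one set and $1$ on the other. Sets which are apart admit such an $f$ by Theorem \ref{thm:urysohn}. Conversely, any neighbourhood $W$ whose elements change $f$ by at most $1/3$ shows that the sets are apart.

2. Let $f \in \RUC(A)$ with $|f| \leq c$, where $c>0$. The sets $\{f \leq -c/3\}$ and $\{f \geq c/3\}$ are apart in $A$, and hence in $X$ because $A$ is closed and invariant. Theorem \ref{thm:urysohn} therefore gives $f_1 \in \RUC(X)$ with $|f_1| \leq c/3$ on $X$ and $|f-f_1| \leq 2c/3$ on $A$. Repeating this with $f - f_1|_A$, and so on, produces a uniformly convergent series in $\RUC(X)$ whose sum extends $f$.
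\end{proof}

\begin{xmpl}[Smirnov's question]
Every continuous action of $\Qbb$ on a normal space is compactifiable. This includes all actions on metrizable spaces and on Lindel\"of spaces.
\end{xmpl}

\begin{xmpl}
Let $T$ be a homeomorphism of a normal space $X$. It generates a continuous action of $\Zbb$ with the $p$-adic topology precisely when, for each point $x$ and neighbourhood $N$ of $x$, there are an $n$ and a neighbourhood $N'$ of $x$ such that $T^{kp^n}N' \subseteq N$ for all $k \in \Zbb$. No uniformity in $x$ is required. Nevertheless, by Theorem \ref{thm:positive}, such a $T$ extends to a compactification of $X$ on which $T^{p^n}$ converges uniformly to the identity.
\end{xmpl}

\section{Groups which are not locally precompact}
\label{sec:negative}

Suppose now that $G$ is not locally precompact. Like the examples of Megrelishvili \cite{Me88} and of Megrelishvili and Scarr \cite{MS98}, ours will be built from layers which accumulate at a fixed point, in the manner of Tychonoff's corkscrew. To avoid any countability assumption on $G$ while keeping the space paracompact, we shall arrange the layers along a tree.

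We use two facts about paracompactness. A regular space is paracompact if every open cover has a locally finite refinement, not necessarily open \cite[Theorem 5.1.11]{Eng}. A space with a locally finite closed cover by paracompact Hausdorff subspaces is itself paracompact and Hausdorff \cite[Theorem 5.1.34]{Eng}.

\begin{lemma}
\label{lem:retract}
Let $P$ be a regular space and $H \subseteq P$ a retract. If $H$ and $P \setminus H$ are paracompact, so is $P$.
\end{lemma}
\begin{proof}
Let $\pi: P \to H$ be a retraction. Given an open cover of $P$, choose a locally finite open cover $(N_\alpha)$ of $H$ with each $N_\alpha$ contained in a member $O_\alpha$ of the given cover. The open sets $\pi^{-1}(N_\alpha) \cap O_\alpha$ form a locally finite family covering $H$. The complement of their union is closed in $P$ and contained in $P \setminus H$, so it has a cover which refines the given one and is locally finite in $P$. Together, these two families form a locally finite refinement.
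\end{proof}

\subsection{A single chart}

Fix a symmetric neighbourhood $V$ of $1$ in $G$. Since $V$ is not totally bounded, there are a symmetric neighbourhood $W$ of $1$ and elements $g_0,g_1,\dotsc \in V$ with $g_k^{-1}g_l \notin W$ for $k \neq l$. By the Birkhoff--Kakutani construction \cite[Section 3.3]{AT}, there is a continuous left-invariant pseudometric $d$ on $G$ whose open ball of radius $3$ about $1$ lies in $W$. Let $(M,d)$ be the associated metric space and $o \in M$ the image of $1$. Then $G$ acts continuously on $M$ by isometries, and
\begin{equation}
\label{eq:separated}
d(g_ko,g_lo) \geq 3 \quad \text{for } k \neq l.
\end{equation}
Fix a dense subset $Q \subseteq M$, necessarily infinite, and let $\Dcal$ be the set of non-empty finite subsets of $Q$, directed by inclusion.

\begin{dfn}
Let $Y := \big((\{0\} \sqcup \Dcal) \times M\big) \sqcup \{\infty\}$. The first part is an open subspace, topologized as a sum of copies of $M$. The basic neighbourhoods of $\infty$ are the sets
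\[ Y(A,\rho) := \{\infty\} \cup \{(0,m) \mid d(m,A) > \rho\} \cup \{(B,m) \mid A \subseteq B \in \Dcal,\ m \in M\}, \]
for $A \in \Dcal$ and $0<\rho<1$. The group acts on the $M$ coordinate and fixes $\infty$.
\end{dfn}

\begin{lemma}
\label{lem:chart}
The space $M \times Y$, with the diagonal action, is a paracompact $G$-space. Moreover:
\begin{enumerate}
\item the sequence $(0,g_ko)$ converges to $\infty$ in $Y$;
\item for any points $m_A \in M$, the net $(A,m_A)_{A \in \Dcal}$ converges to $\infty$ in $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $Y(A,\rho)$ form a filter base with intersection $\{\infty\}$, and the closure of $Y(A,\rho')$ lies in $Y(A,\rho)$ whenever $\rho<\rho'$. Hence $Y$ is Hausdorff and regular. The retract $M \times \{\infty\}$ of $M \times Y$ and its complement are metrizable, so $M \times Y$ is paracompact by Lemma \ref{lem:retract}.

It suffices to check continuity of the action on $Y$ at points $(g,\infty)$. Given $Y(A,\rho)$, take $\delta>0$ with $\rho+2\delta<1$, and take $A' \in \Dcal$ containing $A$ such that every point of $g^{-1}A$ is within $\delta$ of $A'$. For all $g'$ in some neighbourhood of $g$, every point of $g'^{-1}A$ is within $2\delta$ of $A'$. For these $g'$, the inequality $d(g'm,A) \leq \rho$ implies $d(m,A') \leq \rho+2\delta$, so that $g'Y(A',\rho+2\delta) \subseteq Y(A,\rho)$.

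By \eqref{eq:separated}, a closed ball of radius less than $1$ contains at most one of the points $g_ko$, which gives the first convergence statement. The second is immediate from the definition.
\end{proof}

\subsection{A tree of charts}

Let $\Sigma$ be the set of finite sequences of elements of $\Dcal$. We write $\emptyset$ for the empty sequence, $|\sigma|$ for the length of $\sigma$, and $\sigma A$ for the result of appending $A$ to $\sigma$. When $\sigma \neq \emptyset$, we denote its last entry by $A_\sigma$.

\begin{dfn}
For each $\sigma \in \Sigma$, take a copy $\Omega_\sigma := \{\sigma\} \times M \times Y$ of the space of Lemma \ref{lem:chart}, which we call a \textbf{chart} of \textbf{depth} $|\sigma|$. Let $Z_V$ be the space obtained from their sum by the identifications
\begin{equation}
\label{eq:glue}
(\sigma,\, m,\, (A,m')) = (\sigma A,\, m',\, (0,m)) \qquad (\sigma \in \Sigma,\ A \in \Dcal,\ m,m' \in M).
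\end{equation}
\end{dfn}

Each point is identified with at most one other, and the gluing is along equivariant homeomorphisms between open invariant sets. Thus the charts form an open cover of $Z_V$ by invariant subspaces, and $G$ acts continuously on $Z_V$. Two distinct charts meet only when they have the form $\Omega_\sigma$ and $\Omega_{\sigma A}$.

\begin{lemma}
\label{lem:tree}
The space $Z_V$ is paracompact and Hausdorff.
\end{lemma}
\begin{proof}
Let $P_\sigma \subseteq \Omega_\sigma$ consist of the following points:
\begin{itemize}
\item all points $(\sigma,m,\infty)$;
\item the points $(\sigma,m,(A,m'))$ with $A \in \Dcal$ and $d(m,A) \leq 1/2$;
\item the points $(\sigma,m,(0,m'))$ with $d(m',A_\sigma) \geq 1/2$, this condition being omitted when $\sigma = \emptyset$.
\end{itemize}
By \eqref{eq:glue} these sets cover $Z_V$. Each $P_\sigma$ is closed in $\Omega_\sigma$ and hence paracompact, so it remains to show that the cover is closed and locally finite.

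In the coordinates of $\Omega_{\sigma A}$, the trace of $P_\sigma$ is the product of $M$ with the set $\{(0,m) \mid d(m,A) \leq 1/2\}$, which is closed in $Y$ since it misses $Y(A,1/2)$. If $\sigma = \tau A$, the trace of $P_\sigma$ on $\Omega_\tau$ is the product of $\{m \mid d(m,A) \geq 1/2\}$ with $\{A\} \times M$, and the latter is closed in $Y$ since it misses $Y(A',1/2)$ for any $A' \not\subseteq A$. No further charts meet $P_\sigma$, so $P_\sigma$ is closed in $Z_V$.

For local finiteness, first consider a point $(\sigma,m,\infty)$. Choose $A \in \Dcal$ with $d(m,A)<1/4$, and with $A \supseteq A_\sigma$ if $\sigma \neq \emptyset$. By the description of the traces just given, the neighbourhood
\[ \{\sigma\} \times \{n \in M \mid d(n,m)<1/4\} \times Y(A,1/2) \]
meets no $P_\tau$ with $\tau \neq \sigma$. Any other point lies in an open set $\{\sigma\} \times M \times (\{c\} \times M)$ with $c \in \{0\} \sqcup \Dcal$, and such a set meets at most two charts.
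\end{proof}

The point of the construction is that a function which is almost invariant under $V$ can be followed from deep charts back to the root. Write $p_\sigma := (\sigma,o,\infty)$.

\begin{lemma}
\label{lem:propagate}
Let $f: Z_V \to \Rbb$ be continuous and $\varepsilon>0$, and suppose that $|f(vz)-f(z)| \leq \varepsilon$ for all $v \in V$ and $z \in Z_V$. If $f(p_{\sigma A}) \leq c$ for every $A \in \Dcal$, then $f(p_\sigma) \leq c+2\varepsilon$.
\end{lemma}
\begin{proof}
Fix $A \in \Dcal$. By Lemma \ref{lem:chart}, the points $(\sigma A,o,(0,g_ko))$ converge to $p_{\sigma A}$, so for some $k$ the value of $f$ at this point is at most $c+\varepsilon$. Acting by $g_k^{-1} \in V$ and using \eqref{eq:glue}, we obtain a point
\[ q_A := (\sigma A,\, g_k^{-1}o,\, (0,o)) = (\sigma,\, o,\, (A,g_k^{-1}o)) \]
with $f(q_A) \leq c+2\varepsilon$. By Lemma \ref{lem:chart} again, the net $(q_A)_{A \in \Dcal}$ converges to $p_\sigma$.
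\end{proof}

\begin{thm}
\label{thm:negative}
If $G$ is not locally precompact, there is a paracompact $G$-space which is not compactifiable.
\end{thm}
\begin{proof}
Let $\Bcal$ be a base of symmetric neighbourhoods of $1$. Let $X$ consist of the topological sum of the spaces $Z_V$ for $V \in \Bcal$, as an open subspace, together with an extra fixed point $x_0$. The basic neighbourhoods of $x_0$ are the sets $O_j$ consisting of $x_0$ and all charts of depth at least $j$ in all of the $Z_V$.

The $O_j$ are invariant, so the action is continuous. Their intersection is $\{x_0\}$. A point outside $O_j$ lies in a chart of depth less than $j$, and this chart misses $O_{j+1}$; hence $\cl{O_{j+1}} \subseteq O_j$. With Lemma \ref{lem:tree}, this shows that $X$ is Hausdorff and regular, and it is paracompact by Lemma \ref{lem:retract} applied to $H = \{x_0\}$.

If $X$ were compactifiable, there would be an $f \in \RUC(X)$ with $f(x_0)=0$ and $f=1$ outside $O_1$. Choose $j \geq 1$ such that $f \leq 1/2$ on $O_j$, and then choose $V \in \Bcal$ whose elements change $f$ by at most $\varepsilon := 1/(8j)$. In $Z_V$ we have $f(p_\sigma) \leq 1/2$ whenever $|\sigma|=j$. Applying Lemma \ref{lem:propagate} at each of the $j$ preceding depths gives
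\[ f(p_\emptyset) \leq \tfrac{1}{2} + 2j\varepsilon = \tfrac{3}{4}. \]
But $p_\emptyset$ lies outside $O_1$, a contradiction.
\end{proof}

\begin{schl}
\label{schl:metrizable}
If $G$ is moreover second countable, the space in Theorem \ref{thm:negative} can be taken to be separable and metrizable.
\end{schl}
\begin{proof}
We may take $\Bcal$ to be countable. Each $M$ is separable, so we may also take $Q$, and hence $\Dcal$ and $\Sigma$, to be countable. Then $Y$ is second countable, since rational values of $\rho$ suffice. It follows that $X$ is a second countable regular space.
\end{proof}

\subsection{The characterization}

We now drop all standing assumptions on $G$.

\begin{thm}[Groups whose normal spaces are compactifiable]
\label{thm:main}
Let $G$ be a topological group. The following are equivalent:
\begin{enumerate}
\item $G$ is locally precompact.
\item Every $\kappa$-normal $G$-space is compactifiable.
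\item Every normal $G$-space is compactifiable.
\item Every paracompact $G$-space is compactifiable.
\item In every normal $G$-space, any two closed sets which are apart are separated by a right uniformly continuous function.
\end{enumerate}
When $G$ is second countable, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{5}
\item Every separable metrizable $G$-space is compactifiable.
\end{enumerate}
\end{thm}
\begin{proof}
($1 \Rightarrow 2$) This is Theorem \ref{thm:positive}.

($2 \Rightarrow 3 \Rightarrow 4 \Rightarrow 6$) Each of these classes of spaces contains the next.

($4 \Rightarrow 1$) This is Theorem \ref{thm:negative}.

($1 \Rightarrow 5 \Rightarrow 3$) The first implication is Theorem \ref{thm:urysohn}. For the second, the proof of Theorem \ref{thm:positive} shows, for any group, that a point is apart from each closed set not containing it.

($6 \Rightarrow 1$) For second countable $G$, this is Scholium \ref{schl:metrizable}.
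\end{proof}

\section{Conclusion}

\subsection{Summary}

Table \ref{table:summary} records whether all $G$-spaces in a given class are compactifiable.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Group & Class of spaces & All compactifiable? \\
\midrule
locally compact & Tychonoff & yes, de Vries \cite{Vr78} \\
locally precompact & $\kappa$-normal & yes, Theorem \ref{thm:positive} \\
$\aleph_0$-bounded, not locally precompact & Tychonoff & no, \cite{MS98} \\
not locally precompact & paracompact & no, Theorem \ref{thm:negative} \\
\bottomrule
\end{tabular}
\caption{Compactifiability by class of group and class of space.}
\label{table:summary}
\end{table}

\subsection{Cases not covered}

Proposition \ref{prop:tube} holds in every $G$-space. The separation hypothesis enters only in Lemma \ref{lem:interpolate}, where each interpolation needs a new continuous function. Without it our argument stops after one step, which is why we obtain nothing about Tychonoff $\Qbb$-spaces that are not $\kappa$-normal. Theorem \ref{thm:positive} does show that any counterexample to Smirnov's question in its original form must be such a space.

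The spaces of Section \ref{sec:negative} need not be metrizable when $G$ is not second countable. For these groups we have shown that local precompactness is sufficient for all metrizable $G$-spaces to be compactifiable, but not that it is necessary.

\end{document}
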